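# A short proof of parabolic hypoellipticity for perturbed Laplacians on compact groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hou and Saloff-Coste proved that $\partial_t+L$ is hypoelliptic on a compact connected group, possibly of infinite dimension, when $L$ is form-comparable to a bi-invariant Laplacian satisfying (CK$*$). We give a short, self-contained proof of their full theorem. The main point is a dimension-free Landau inequality, which reduces every off-diagonal estimate for derivatives of the heat kernel to the estimate for the kernel itself. The classical fundamental-solution argument then applies directly.

## 1. The theorem

Let $G=\varprojlim G_\alpha$ be a compact connected metrizable group, written as the limit of a sequence of Lie quotients. Let $e$ be its identity and $dx$ its Haar probability measure. Put $Z=\mathbb R\times G$.

A function on $G$, $Z$ or $Z\times Z$ is called *smooth* if it is the pull-back of a $C^\infty$ function on the corresponding space built from some $G_\alpha$. A *test function* is a smooth function with compact support. We write $\mathcal B(\Omega)$ for the real test functions supported in an open set $\Omega$.

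Fix a *projective basis* $(X_i)_{i\in\mathcal I}$ of left-invariant vector fields. Thus $\mathcal I$ is an increasing union of finite sets $\mathcal I_\alpha$, the $X_i$ with $i\in\mathcal I_\alpha$ project to a basis of the Lie algebra $\mathfrak g_\alpha$ of $G_\alpha$, and the other $X_i$ project to $0$. Let
$$\Delta=-\sum X_i^2,\qquad L=-\sum a_{ij}X_iX_j,$$
where $(a_{ij})$ is a real symmetric nonnegative matrix. The operators $-\Delta$ and $-L$ generate convolution semigroups of symmetric probability measures $\mu_r^\Delta$ and $\mu_r$. For example, $e^{-rL}f(x)=\int f(xy)\,d\mu_r(y)$. We assume:

- **(H1)** $\Delta$ is bi-invariant, that is, $\mu^\Delta_r$ is central. In particular $\Delta$ commutes with every $X_i$.
- **(H2)** Property (CK$*$) holds: each $\mu_r^\Delta$ has a continuous density, and $\mu_r^\Delta(e)=e^{o(1/r)}$ as $r\to0$.
- **(H3)** For some $\kappa\ge1$ and all smooth $f$ on $G$, $\ \kappa^{-1}\langle\Delta f,f\rangle\le\langle Lf,f\rangle\le\kappa\langle\Delta f,f\rangle$.

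**Norms.** If $f$ is smooth with values in a Euclidean space, then so is $\nabla f=(X_if)_i$, since only finitely many entries are nonzero. We always write $|\cdot|$ for the Euclidean norm. A *word* is a composition of the *letters* $\partial_t,\nabla,\Delta,L$. On $Z\times Z$ we allow these four letters in each of the two variables. Put
$$\|f\|_n=\max\{\,\sup|Df| : D\text{ is a word of at most }n\text{ letters}\,\}.$$
Thus $\|f\|_0$ is the supremum norm. Note that we count letters, not the order of differentiation.

**Spaces.** Let $I$ be an open interval and $N,p\in\mathbb N\cup\{\infty\}$. Each space below is the union, over open intervals $J\Subset I$, of the completions of $\mathcal B(J\times G)$ for the listed seminorms.

| Space | Seminorms |
|---|---|
| $\mathcal C_X^{N,p}$ | $\Vert\partial_t^aX_{i_1}\cdots X_{i_k}f\Vert_0$, with $a\le p$, $k\le N$ |
| $\mathcal S_\Delta^{N,p}$ | $\Vert\partial_t^a\nabla^kf\Vert_0$, with $a\le p$, $k\le N$ |
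| $\mathcal T_\Delta^{N,p}$ | $\Vert\partial_t^a\nabla^k\Delta^bf\Vert_0$, with $a\le p$, $k+2b\le N$ |
| $\mathcal T_{\Delta,L}$ | $\Vert f\Vert_n$, with $n\ge0$ |

The space $\mathcal S_L^{N,p}$ is defined like $\mathcal S_\Delta^{N,p}$, using a projective basis $(Y_j)$ with $L=-\sum Y_j^2$. The two spaces coincide (see Section 3).

These are the spaces of [8]. In particular, since $\Delta$ and $\partial_t$ commute with every letter, the family $\|\cdot\|_n$ is equivalent to the family $M^{N,p}_{\Delta,L}$ used there. All the completions are spaces of continuous functions. Indeed, if test functions $f_m$ tend to $0$ uniformly and $Df_m$ is uniformly Cauchy, integration by parts shows that its limit is $0$.

The dual $\mathcal T'_{\Delta,L}$ consists of the linear functionals $U$ on $\mathcal B(I\times G)$ such that, for each $J\Subset I$, there are $C,n$ with $|U(f)|\le C\|f\|_n$ on $\mathcal B(J\times G)$.

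**Theorem A** (Hou and Saloff-Coste [8, Theorem 3.5]). *Assume (H1)–(H3). Let $\mathfrak S$ be one of $\mathcal T_\Delta^{N,p}$, $\mathcal S_L^{N,p}=\mathcal S_\Delta^{N,p}$, $\mathcal C_X^{N,p}$. Let $U\in\mathcal T'_{\Delta,L}$, let $F=(\partial_t+L)U$, and let $\Omega\subset I\times G$ be open. If $\varphi F\in\mathfrak S$ for all $\varphi\in\mathcal B(\Omega)$, then $\varphi U\in\mathfrak S$ for all $\varphi\in\mathcal B(\Omega)$.*

In [8] the basis $(X_i)$ is also assumed to be "special". We do not need to assume this.

We deduce Theorem A from a more precise statement. For $f\in C_c(Z)$ define the Duhamel integral
$$Qf(s,x)=\int_0^\infty\!\!\int_G f(s-r,xy)\,d\mu_r(y)\,dr .$$

**Theorem B.** *Assume (H1)–(H3). Let $U\in\mathcal T'_{\Delta,L}$ and $F=(\partial_t+L)U$. Let $\varphi,\eta\in\mathcal B(I\times G)$ with $\eta=1$ near $\operatorname{supp}\varphi$. If $\eta F$ is a continuous function, then*
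$$\varphi U-\varphi\,Q(\eta F)\in\mathcal T_{\Delta,L}.$$

## 2. Previous work and what is new

Bendikov and Saloff-Coste proved Gaussian bounds for heat kernels under (CK$*$) [1] and for the derivatives of central heat kernels [2]. They also developed the function spaces [3] and proved hypoellipticity of the bi-invariant operator $\Delta$ [4]. Theorem A is due to Hou and Saloff-Coste [8], and theirs is the only proof I know of. Their related papers treat boundedness and continuity of weak solutions in Dirichlet spaces [9], and heat kernel bounds for sub-elliptic operators [10].

The proof in [8] has two stages.

1. Each mixed derivative of the heat kernel is factored into a long convolution of kernels of auxiliary semigroups and their derivatives. Off-diagonal bounds for the factors are imported from earlier papers, in particular [2], and are propagated through the convolutions.
2. Following Kusuoka and Stroock [12], the solution is mollified, here with two parameters and two different semigroups. Its derivative in one parameter is split into three terms, which are estimated separately, and the double limit is then identified. This stage relies on the function space theory of [3, 4].

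We replace the first stage by an eigenfunction expansion and the inequality $\|f\|_{n+1}^2\le5\kappa\|f\|_n\|f\|_{n+2}$. This inequality handles all words at once, in both variables of the kernel. As a result, the second stage reduces to one identity, equation (5) below, and the solution is never mollified.

No result of [1–4] or [8–10] is used. Beyond the definitions above, we need only the Peter–Weyl theorem and elementary calculus of functions and distributions on Lie groups.

Theorem B also gives a little more than [8]: where $F=0$, the solution is locally in $\mathcal T_{\Delta,L}$. That target space is not treated in [8]; see Remark 3.7 there. We do not claim Theorem A with $\mathfrak S=\mathcal T_{\Delta,L}$ for general $F$.

**Sources of the ideas.** Inequality (2) is due to Kallman and Rota [11]. Using Landau's inequality to pass smallness from a function to its derivatives is familiar from the theory of Colombeau algebras; see [6]. Lemma 3 is a weak form of a bound in [1], and we prove it with an exponential weight as in Davies [5]. Deducing hypoellipticity from a fundamental solution that is smooth off the diagonal goes back to Schwartz; see [7, §4.4].

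## 3. Two dimension-free inequalities

First, (H3) implies that for all finitely supported vectors $\xi$,
$$\kappa^{-1}|\xi|^2\le\sum a_{ij}\xi_i\xi_j\le\kappa|\xi|^2. \tag{1}$$
To see this, take smooth $g,\psi$ on $G$ and apply (H3) to $g\cos\sigma\psi$ and to $g\sin\sigma\psi$. Add, divide by $\sigma^2$, and let $\sigma\to\infty$. This gives (1) for $\xi=\nabla\psi(x)$, integrated against $g(x)^2dx$. Since $g$ is arbitrary, it holds pointwise, and $\nabla\psi(e)$ can be any finitely supported vector.

If $L=-\sum Y_j^2$, then on each Lie quotient $(Y_j)=T(X_i)$ for a constant matrix $T$ with $T^{\mathsf T}T=(a_{ij})$. Changing from $(X_i)$ to $(Y_j)$ replaces $\nabla^kf$ by $T^{\otimes k}\nabla^kf$. So (1) gives $\mathcal S_L^{N,p}=\mathcal S_\Delta^{N,p}$.

**Lemma 1.** *Let $f,g$ be smooth functions on $Z$ or on $Z\times Z$, with values in Euclidean spaces.*

*(a) (Leibniz) If $B$ is bilinear and $|B(u,v)|\le|u||v|$, then $\|B(f,g)\|_n\le(4\kappa)^n\|f\|_n\|g\|_n$. Multiplication by a test function is continuous for each family of seminorms in the table.*

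*(b) (Landau) If $f$ has compact support, then $\|f\|_{n+1}^2\le5\kappa\,\|f\|_n\,\|f\|_{n+2}$.*

*Proof.* (a) We have
$$\begin{aligned}
\partial_tB(f,g)&=B(\partial_tf,g)+B(f,\partial_tg),\\
\nabla B(f,g)&=(B(X_if,g))_i+(B(f,X_ig))_i,\\
LB(f,g)&=B(Lf,g)+B(f,Lg)-2\textstyle\sum a_{ij}B(X_if,X_jg),
\end{aligned}$$
and likewise for $\Delta$. Each term on the right has the form $B'(D'f,D''g)$, where $D',D''$ have at most one letter and $B'$ is a constant bilinear map. The norm of $B'$ is at most $1$, except in the last term. There it is at most $2\kappa$: diagonalize the relevant finite block of $(a_{ij})$ orthogonally, then use (1) and Cauchy–Schwarz. So in each line the norms add up to at most $4\kappa$, and iteration gives the bound.

When a word $D$ is applied to a product, the words falling on the factors arise from $D$ by deleting letters or by replacing $\Delta$ or $L$ with $\nabla$. This gives the continuity statement for the $\mathcal S$ and $\mathcal T$ seminorms. For $\mathcal C_X^{N,p}$ it is the ordinary product rule.

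(b) Let $E$ be one of $\partial_t,\Delta,L$. The semigroup $e^{-rE}$ averages translates, so it contracts $\|\cdot\|_0$. Taylor's formula
$$e^{-\varepsilon E}f=f-\varepsilon Ef+\int_0^\varepsilon(\varepsilon-r)\,e^{-rE}E^2f\,dr$$
gives $\|Ef\|_0\le\frac2\varepsilon\|f\|_0+\frac\varepsilon2\|E^2f\|_0$. Optimizing in $\varepsilon$,
$$\|Ef\|_0^2\le4\|f\|_0\|E^2f\|_0. \tag{2}$$
For the letter $\nabla$, use the identity
$$|\nabla f|^2=f\cdot\Delta f-\tfrac12\Delta|f|^2. \tag{3}$$
By (2) applied to $|f|^2$, and then by (a),
$$\tfrac12\big\|\Delta|f|^2\big\|_0\le\|f\|_0\,\big\||f|^2\big\|_2^{1/2}\le4\kappa\|f\|_0\|f\|_2 .$$
Hence $\|Ef\|_0^2\le5\kappa\|f\|_0\|f\|_2$ for every letter $E$, including $\nabla$. Now apply this to $Df$, for each word $D$ of at most $n$ letters. ∎

Let $\mathcal T(Z\times Z)$ be the completion of $\mathcal B(Z\times Z)$ for the norms $\|\cdot\|_n$. Inequality (b) extends to it by continuity.

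## 4. The fundamental solution off the diagonal

We show that all derivatives of the heat kernel are at most $e^{o(1/r)}$, and that the kernel itself is at most $e^{-c/r}$ off the diagonal. Lemma 1(b) then combines these two facts.

**Lemma 2.** *For $r>0$, the operator $e^{-rL}$ has a continuous symmetric kernel $h_r(x,y)\ge0$. It is the sum of a series of smooth functions $h^V_r(x,y)$ of $(r,x,y)$ with the following property. For each word $D$ in $\partial_r$ and the spatial letters in $x$ and $y$, the sum*
$$\sum_V\ \sup_{r\ge\tau,\ x,y\in G}|Dh^V_r(x,y)|$$
*is finite for every $\tau>0$, and is at most $e^{o(1/\tau)}$ as $\tau\to0$.*

*Proof.* By the Peter–Weyl theorem, the real space $L^2(G)$ is the orthogonal sum of finite-dimensional spaces $V$ of smooth functions, each invariant under left and right translations. Their span is dense in $C(G)$. Right invariance makes $V$ stable under every $X_i$, hence under $\Delta$ and $L$. By (H1) we may split further and assume that $\Delta$ is a scalar $\delta_V\ge0$ on $V$. Put $d_V=\dim V$. Computing the squared Hilbert–Schmidt norm of $e^{-r\Delta/2}$ in two ways gives
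$$\sum_Vd_Ve^{-r\delta_V}=\int_G\mu^\Delta_{r/2}(x)^2dx=\mu_r^\Delta(e). \tag{4}$$

Choose an orthonormal basis $(u_j)$ of $V$ with $Lu_j=\lambda_ju_j$. By (H3), $\delta_V/\kappa\le\lambda_j\le\kappa\delta_V$. Set
$$h_r^V(x,y)=\sum_je^{-r\lambda_j}u_j(x)u_j(y).$$

For $u\in V$ we have $\|\nabla u\|_{L^2}^2=\delta_V\|u\|_{L^2}^2$. So, on vector-valued functions with entries in $V$, each of $\nabla,\Delta,L$ multiplies the $L^2$ norm by at most $\Lambda_V=\kappa(1+\delta_V)$.

Let $D'$ be a spatial word of $\ell$ letters. The function $\sum_j|D'u_j(x)|^2$ does not depend on the choice of orthonormal basis of $V$. Left translations act orthogonally on $V$ and commute with $D'$, so this function is constant. It therefore equals its integral, which is at most $d_V\Lambda_V^{2\ell}$.

Up to a permutation of entries, a word $D$ of $n$ letters has the form $\partial_r^aD'_xD''_y$. Then
$$Dh_r^V(x,y)=\sum_j(-\lambda_j)^ae^{-r\lambda_j}\,D'u_j(x)\otimes D''u_j(y).$$
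For $0<\tau\le1$ and $r\ge\tau$, Cauchy–Schwarz gives
$$|Dh_r^V(x,y)|\le d_V\Lambda_V^ne^{-\tau\delta_V/\kappa}\le C_n\tau^{-n}d_Ve^{-\tau\delta_V/(2\kappa)}.$$
By (4) and (H2), the sum over $V$ is at most $C_n\tau^{-n}\mu^\Delta_{\tau/(2\kappa)}(e)=e^{o(1/\tau)}$.

In particular $h_r=\sum_Vh_r^V$ is continuous. It represents $e^{-rL}$ on each $V$, hence on $C(G)$, and so it is nonnegative. ∎

**Lemma 3.** *For every neighbourhood $\omega$ of $e$ there is $c>0$ such that, for all small $r>0$, we have $h_r(x,y)\le e^{-c/r}$ whenever $x^{-1}y\notin\omega$.*

*Proof.* Choose an open neighbourhood $\omega_1$ of $e$ with $\omega_1\omega_1^{-1}\subset\omega$. Choose a smooth $\psi$ with $\psi(e)=0$ and $\psi=1$ off $\omega_1$. There is $\gamma>0$ such that, for all $\sigma\ge1$,
$$-Le^{\sigma\psi}=\Big(\sigma^2\sum a_{ij}X_i\psi\,X_j\psi-\sigma L\psi\Big)e^{\sigma\psi}\le\gamma\sigma^2e^{\sigma\psi}.$$
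So $\Phi(r)=\int e^{\sigma\psi}d\mu_r$ satisfies $\Phi'\le\gamma\sigma^2\Phi$ and $\Phi(0)=1$. For small $r$, take $\sigma=1/(2\gamma r)$ to get
$$\mu_r(G\setminus\omega_1)\le e^{-\sigma}\Phi(r)\le e^{-\sigma+\gamma\sigma^2r}=e^{-1/(4\gamma r)}.$$
If $x^{-1}y\notin\omega$, then every $u\in G$ lies outside $x\omega_1$ or outside $y\omega_1$. Hence, by Lemma 2,
$$h_{2r}(x,y)=\int h_r(x,u)h_r(y,u)\,du\le2\,(\sup h_r)\,\mu_r(G\setminus\omega_1)\le e^{o(1/r)-1/(4\gamma r)}.\qquad∎$$

From now on put $h_r=0$ for $r\le0$, and write $z=(s,x)$ and $z'=(t,y)$.

**Proposition 4.** *If $\varphi,\chi\in\mathcal B(Z)$ have disjoint supports, then*
$$K(z,z')=\varphi(z)\,h_{s-t}(x,y)\,\chi(z')$$
*belongs to $\mathcal T(Z\times Z)$.*

*Proof.* Fix a $C^\infty$ function $\theta:\mathbb R\to[0,1]$ that equals $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. Put $K_m=\theta(m(s-t))K$, so that $K_m\to K$ pointwise.

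The function $K_m$ is the sum over $V$ of the test functions $\varphi(z)\chi(z')\,\theta(m(s-t))\,h^V_{s-t}(x,y)$. Apply Lemma 1(a), and Lemma 2 with $\tau=1/m$. Derivatives of $\theta(m\,\cdot)$ cost only powers of $m$. So the series converges absolutely in every norm, $K_m\in\mathcal T(Z\times Z)$, and $\|K_m\|_n\le e^{o(m)}$. Thus $\rho_m=K_{m+1}-K_m$ satisfies
$$\|\rho_m\|_n\le e^{o(m)}\quad\text{for each fixed }n.$$

The compact set $\{(s-t,x^{-1}y):z\in\operatorname{supp}\varphi,\ z'\in\operatorname{supp}\chi\}$ does not contain $(0,e)$. So it misses $(-\varepsilon,\varepsilon)\times\omega$ for some $\varepsilon>0$ and some neighbourhood $\omega$ of $e$. Since $\rho_m$ vanishes unless $0<s-t<2/m$, Lemma 3 gives
$$\|\rho_m\|_0\le Ce^{-cm/2}\quad\text{for large }m.$$

By Lemma 1(b), $\|\rho_m\|_{n+1}^2\le e^{o(m)}\|\rho_m\|_n$. By induction on $n$, every norm $\|\rho_m\|_n$ decays exponentially in $m$. Hence $K=K_1+\sum_{m\ge1}\rho_m$ converges in $\mathcal T(Z\times Z)$. ∎

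## 5. Proof of Theorem B

Write $P^*=-\partial_t+L$, so that $F(f)=U(P^*f)$ for $f\in\mathcal B(I\times G)$. For smooth $v$ on $Z$, set
$$W(v)=U\big(\eta P^*v-P^*(\eta v)\big).$$
Since $U\in\mathcal T'_{\Delta,L}$, Lemma 1(a) gives $C$ and $n$ with $|W(v)|\le C\|v\|_n$.

The points near which $\eta$ is not constant form a compact set $\Sigma$ disjoint from $\operatorname{supp}\varphi$. Choose $\chi\in\mathcal B(Z)$ equal to $1$ near $\Sigma$, with support disjoint from $\operatorname{supp}\varphi$. The commutator defining $W$ is a differential operator that vanishes off $\Sigma$, so $W(v)=W(\chi v)$. Let $K$ be the kernel of Proposition 4 for this pair $\varphi,\chi$.

Given $g\in\mathcal B(I\times G)$, define
$$v(t,\cdot)=\int_0^\infty e^{-rL}(\varphi g)(t+r,\cdot)\,dr,\qquad\text{that is,}\qquad v(z')=\int_Z g(z)\varphi(z)h_{s-t}(x,y)\,dz .$$
The first formula expresses $v$ as an integral of translates of $\varphi g$, so $v$ is smooth. It also gives
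$$P^*v=-\int_0^\infty\partial_r\big[e^{-rL}(\varphi g)(t+r,\cdot)\big]\,dr=\varphi g .$$
Since $\eta\varphi=\varphi$, we get $U(\varphi g)=U(\eta P^*v)=F(\eta v)+W(\chi v)$. By the second formula for $v$ and Fubini's theorem, this reads
$$U(\varphi g)=\int_Z g\,\varphi\,Q(\eta F)\,dz+W\Big(\int_Z g(z)K(z,\cdot)\,dz\Big). \tag{5}$$

It remains to identify the last term. By Proposition 4 there are test functions $K^j$ converging to $K$ in every norm. Put $w_j(z)=W(K^j(z,\cdot))$. On each Lie quotient $W$ is an ordinary distribution. So $w_j$ is a test function, and derivatives and integrals in $z$ pass under $W$. For a word $D$ of at most $\ell$ letters and a unit vector $\xi$,
$$|\xi\cdot D(w_i-w_j)(z)|=\big|W\big(\xi\cdot D_z(K^i-K^j)(z,\cdot)\big)\big|\le C\|K^i-K^j\|_{n+\ell}.$$
Thus $(w_j)$ is Cauchy in every norm. Call its limit $w$.

The functions $\int g(z)K^j(z,\cdot)\,dz$ converge in $\|\cdot\|_n$ to $\int g(z)K(z,\cdot)\,dz$. So the last term of (5) equals $\lim_j\int gw_j=\int gw$. As $g$ is arbitrary,
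$$\varphi U=\varphi\,Q(\eta F)+w .$$
Multiplying by $\eta$ shows that $w=\eta w=\lim_j\eta w_j$. This belongs to $\mathcal T_{\Delta,L}$ by Lemma 1(a). ∎

## 6. Proof of Theorem A

Given $\varphi\in\mathcal B(\Omega)$, choose $\eta\in\mathcal B(\Omega)$ equal to $1$ near $\operatorname{supp}\varphi$. Then $\eta F\in\mathfrak S$ by hypothesis. Since $\mathcal T_{\Delta,L}\subset\mathfrak S$, Theorem A follows from Theorem B and the next lemma.

**Lemma 5.** *If $\mathfrak S$ is as in Theorem A, $f\in\mathfrak S$ and $\varphi\in\mathcal B(I\times G)$, then $\varphi\,Qf\in\mathfrak S$.*

*Proof.* We first check that $\mathfrak S$ is defined by seminorms invariant under the right translations $R_yf(t,x)=f(t,xy)$.

On a Lie quotient $G_\beta$ we have $\nabla R_yf=M\,R_y\nabla f$, where the constant matrix $M$ is given by $\operatorname{Ad}(y^{-1})X_i=\sum_jM_{ij}X_j$. By (H1) and (3), $|\nabla R_yf|=R_y|\nabla f|$ for all $f$, so $M$ is orthogonal. Since
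$$\partial_t^a\nabla^k\Delta^bR_yf=M^{\otimes k}R_y\,\partial_t^a\nabla^k\Delta^bf,$$
the seminorms of $\mathcal S_\Delta^{N,p}$ and $\mathcal T_\Delta^{N,p}$ are invariant.

The space $\mathcal C_X^{N,p}$ is equally well defined by the seminorms $\|\partial_t^a\nabla_\alpha^kf\|_0$, where $\nabla_\alpha=(X_i)_{i\in\mathcal I_\alpha}$ and $\alpha$ is arbitrary. Take $\beta\ge\alpha$. The $X_i$ with $i\in\mathcal I_\beta\setminus\mathcal I_\alpha$ span the kernel of $\mathfrak g_\beta\to\mathfrak g_\alpha$, which is $\operatorname{Ad}$-invariant. So $M$ is block triangular. Being orthogonal, it is block diagonal, with an orthogonal block on $\mathcal I_\alpha$. Hence these seminorms are invariant too.

Now let $f\in\mathcal B(J\times G)$ with $J\Subset I$. In $\varphi\,Qf$ we may restrict the $r$-integral to $[0,r_0]$, where $r_0$ depends only on $J$ and $\varphi$. The restricted integral is a test function on $Z$. By invariance under right translations and time translations, each of its seminorms is at most $r_0$ times that of $f$.

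By Lemma 1(a), the map $f\mapsto\varphi\,Qf$ is therefore continuous for the seminorms of $\mathfrak S$, and its values are test functions supported in $\operatorname{supp}\varphi$. It is also continuous for the supremum norm, so its extension to the completion is given by the same formula. ∎
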